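# Quantum Circuit Complexity at Fixed Spectrum: An Exponential Lower Bound and Its Asymptotic Saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Tian, and Wu bound the cost of generating a quantum state from an unpolarized background by its smooth max-relative entropy divided by the control bandwidth. On $n$ qubits with addressed gates, this bound is $O(n/\log n)$. We replace the relative entropy by another function of the spectrum, the orbit gap $G_\epsilon$, which is $\Omega(2^n)$ whenever the target is distinguishable from the background by a fixed margin beyond the tolerance. For every spectrum and almost every eigenbasis, we prove that the optimal cost on $w$ wires, $n\le w\le2^{n/\log n}$, is $(1+o(1))G_\epsilon/\log_2w$, up to an exponentially small shift of the tolerance. The new lower bound therefore has the optimal leading constant, even without workspace. We evaluate the orbit gap through a variational formula over the eigenvalues, which reveals a transition at $\epsilon\approx0.285$ for flat spectra. We also obtain exponential complexity certificates from a single final-state effect.

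## 1. Introduction

Two states with the same eigenvalues can have very different generation costs. Starting from $n$ maximally mixed qubits, $n-j$ resets produce a flat state of rank $2^j$. A generic rotation of this state changes none of its entropies, but a circuit generating the rotated state must also specify its support.

Liu, Tian, and Wu [1] introduced Reference-Contingent Complexity (RCC), a class of models in which resets and other sources of structure are charged explicitly. For the background $\sigma=I/d$ and an alphabet of $\Gamma$ actions, their main theorem gives

$$
C_{\rm opt}^{(\epsilon)}(\rho)\gtrsim\frac{D_{\max}^{\epsilon}(\rho\Vert\sigma)}{\log\Gamma},\tag{1.1}
$$

up to description overheads. The numerator is at most $\log d$, so the bound does not detect the cost of the eigenbasis.

Counting arguments give exponential bounds for generic pure states and isometries [2,3]. Rosenthal [4] matched the pure-state bound up to a constant factor using exponentially many ancillas. Berry, Rawat, Simon, and Low [5] did the same for unitaries. For mixed states, Agón, Headrick, and Swingle [6] separated the complexity of the spectrum from that of the basis. Packing estimates for low-rank states [7] and volumes of chordal balls in Grassmannians [8] describe parts of the relevant geometry.

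These results leave open how the cost depends on a general spectrum. An approximate circuit can resolve different eigenvectors to different accuracies, alter their weights, or omit them. How much information is needed when all these choices are optimized, and can circuits generate the state at that rate?

We answer this question at leading order. Our contributions are as follows.

1. **We prove a lower bound that circuits attain for every spectrum.** Theorem 3.1 determines the cost of almost every state on each unitary orbit. Its lower half is a counting argument. The main work is to prove saturation, which holds in the universal qubit model of Ref. [1] itself.

2. **We evaluate the bound from the eigenvalues.** Theorem 3.2 reduces it to an allocation of angular accuracy among eigenvectors. Corollary 3.1 solves this problem for flat spectra.

3. **We construct exponential final-state certificates.** Theorem 4.1 uses one randomly drawn effect and holds simultaneously for all states.

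To our knowledge, neither the sharp gate count for a general spectrum nor the spectral formula was previously known.

Section 2 fixes the models, Sec. 3 states the main results, and Sec. 4 treats certificates. Sections 5 and 6 discuss their scope. Appendix A proves the spectral formula, and Appendices B–D prove saturation. Logarithms are base 2, $T$ is the normalized trace distance, and $\Vert\cdot\Vert_2$ is the Hilbert–Schmidt norm.

## 2. Generation Models and the Orbit Gap

### A. Admissible Circuits and Effective Bandwidth

As in Ref. [1], $C_{\rm opt}^{(\epsilon)}(\rho)$ is the infimum of the costs of circuits whose unconditional output $\omega$, a state on $\mathbb C^d$, satisfies $T(\omega,\rho)\le\epsilon$.

The qubit model $\mathfrak M_{n,w}$ starts from $w\ge n$ maximally mixed qubits. Its unit-cost actions are the addressed gates $\mathsf H$, $\mathsf T$, and CNOT, resets to $|0\rangle$ or $|1\rangle$, and single-qubit dephasing. The readout keeps the first $n$ qubits, so $d=2^n$ and $\Gamma=w^2+4w$. The cases $w=n$ and $w=2n$ are the models of Appendix F.5 of Ref. [1].

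Let $L(\omega)$ be the infimum cost of producing $\omega$ exactly. Call a continuous increasing function $\Lambda$ a *cost envelope* if

$$
\sum_\omega2^{-\Lambda(L(\omega))}\le1,\tag{2.1}
$$

where the sum runs over distinct outputs. Exact faithful transcription [1] assigns each circuit a prefix-free program of length at most $L\log\Gamma+a\log\max\{1,L\}+\gamma$. By Kraft's inequality, this is a cost envelope.

In the qubit model it overcounts, because actions on disjoint wires commute. The following lemma uses the Cartier–Foata normal form [9] to remove the redundancy. A similar saving is known for row operations [10].

**Lemma 2.1 (Effective bandwidth).** In $\mathfrak M_{n,w}$, the function $\Lambda(L)=L\log(16w+24)+w+1$ is a cost envelope.

**Proof.** Move every action to its earliest possible layer. Each action after the first layer shares a wire with an action in the preceding layer; choose one such wire as its anchor. In the first layer choose any of the action's wires.

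Record the anchors of the first layer using $w$ bits. Then list the actions by layer and by anchor. For each, record which of the $2w+3$ actions touching its anchor it is, and use two bits to mark which of its wires are anchors in the next layer. These data determine the output. Hence at most $2^w(8w+12)^L$ outputs have cost $L$, and the sum in Eq. (2.1) is at most $\sum_{L\ge0}2^{-L-1}=1$. $\square$

### B. Orbit Gap

Let $\lambda={\rm diag}(\lambda_1\ge\dots\ge\lambda_d)$ be a state. Write $\rho_U=U\lambda U^\dagger$, with $U$ Haar distributed.

**Definition 2.1 (Orbit gap).** For $\epsilon>0$,

$$
G_\epsilon(\lambda):=-\log\sup_\omega\Pr_U[T(\rho_U,\omega)\le\epsilon].\tag{2.2}
$$

The supremum is over all states, including those with other spectra. Like $D_{\max}^\epsilon(\rho\Vert\sigma)$, the orbit gap depends only on the spectrum and tolerance. The former is positive only when $T(\lambda,\sigma)>\epsilon$, and Sec. 4 shows that

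$$
G_\epsilon(\lambda)\ge2d\,[T(\lambda,\sigma)-\epsilon]_+^2.\tag{2.3}
$$

## 3. Sharp Lower Bound on Optimal Generation Cost

### A. Main Theorem

**Theorem 3.1 (Orbit lower bound and asymptotic saturation).**

(i) In any model with cost envelope $\Lambda$, for every spectrum and all $\epsilon,s>0$, with probability at least $1-2^{-s}$,

$$
\Lambda\bigl(C_{\rm opt}^{(\epsilon)}(\rho_U)\bigr)\ge G_\epsilon(\lambda)-s.\tag{3.1}
$$

(ii) There are absolute constants $c,n_0$ with the following property. Let $n\ge n_0$, $n\le w\le2^{n/\log n}$, and $d^{-1/20}<\epsilon\le1$. Put $\epsilon'=\epsilon-d^{-1/20}$ and $\eta=c\log\log w/\log w$. For every spectrum, with probability at least $1-2^{-\sqrt d}$, the cost in $\mathfrak M_{n,w}$ satisfies

$$
\boxed{(1-\eta)\frac{G_\epsilon(\lambda)}{\log w}-d^{5/6}\le C_{\rm opt}^{(\epsilon)}(\rho_U)\le(1+\eta)\frac{G_{\epsilon'}(\lambda)}{\log w}+d^{5/6}.}\tag{3.2}
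$$

There is no assumption on rank or eigenvalue spacing. By Eq. (2.3), the additive terms are negligible whenever $T(\lambda,\sigma)\ge\epsilon+d^{-1/20}$.

### B. Proof Mechanism

By Eq. (2.1), at most $2^{G_\epsilon-s}$ outputs satisfy $\Lambda(L(\omega))<G_\epsilon-s$. Each is within $\epsilon$ of a fraction at most $2^{-G_\epsilon}$ of the orbit. This proves (i). Lemma 2.1 with $s=2\sqrt d$ gives the lower half of (ii).

For the upper half, short circuits must cover the orbit almost as economically as independent Haar unitaries. We start with a random point in a nearly optimal ball, whose relative entropy to the uniform distribution is about $G_{\epsilon'}$. We then spread this distribution in four steps.

1. Only the leading $k$ eigenvectors need to be tracked, for a suitable $k$ (Lemma A.1).
2. Random multiplexed rotations in some Clifford basis remove a fraction $1/(16k)$ of the remaining relative entropy (Lemma B.1).
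3. These rotations can be drawn from a code that uses one sign per bit of relative entropy removed (Lemma B.2).
4. Each gate supplies about $\log w$ signs (Lemma C.2).

The entropy decrements telescope, so the total cost is about $G_{\epsilon'}/\log w$. The contraction rate affects only the overhead.

The second step adapts the heat-flow method for entropy inequalities [11–13]. Related Frobenius-distance contraction for the parallel Kac walk appears in Ref. [14]. The third step uses the ideas of leftover hashing and seed reuse for block sources [15,16], and the fourth uses Lupanov's method [17].

### C. Spectral Structure of the Orbit Gap

For $0<\theta\le\pi/2$ and $0\le t\le1$, define

$$
h_\theta(t):=\cos^2\bigl[(\arccos\sqrt t-\theta)_+\bigr].
$$

Suppose two unit vectors have overlap at least $\cos\theta$ in modulus. By monotonicity of fidelity, an effect accepting one with probability $t$ accepts the other with probability at most $h_\theta(t)$.

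For angles $\boldsymbol\theta=(\theta_1,\dots,\theta_d)$, set

$$
\tau_\lambda(\boldsymbol\theta):=\max\Bigl\{\sum_i\lambda_iz_i-t:\ 0\le t\le1,\ 0\le z_i\le h_{\theta_i}(t),\ \sum_iz_i\le td\Bigr\},
$$

$$
W_\epsilon(\lambda):=\inf\Bigl\{\sum_i\log\frac1{\sin^2\theta_i}:\ \tau_\lambda(\boldsymbol\theta)\le\epsilon\Bigr\}.\tag{3.3}
$$

Here $\theta_i$ is the accuracy assigned to the $i$th eigenvector. The choice $\theta_i=\pi/2$ leaves it unspecified and costs nothing.

**Theorem 3.2 (Spectral formula).** For every spectrum, $\epsilon>0$, $0<\delta<1/2$, and $d\ge24/\delta^2$,

$$
\min\Bigl\{(1-2\delta)\,d\,W_{\epsilon+3\delta}(\lambda),\ \frac{\delta^7d^2}{2400}\Bigr\}-\frac{10}{\delta^2}\le G_\epsilon(\lambda)\le(d-1)W_\epsilon(\lambda).\tag{3.4}
$$

Up to the shift in tolerance, $dW_\epsilon$ is therefore the exact leading term when $W_\epsilon=o(d)$. Taking all $\sin\theta_i=\epsilon$ gives $W_\epsilon\le2d\log(1/\epsilon)$. In the remaining regime, Eq. (3.4) thus determines the order of the gap.

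### D. Flat Spectra and a Tolerance Transition

**Corollary 3.1 (Cost of a flat mixed state).** Fix $0<\epsilon<1$. Let $\rho$ be a Haar-random rank-$r$ projector divided by $r$, where $r\to\infty$ and $r=o(d)$. For $n\le w\le2^{n/\log n}$, with probability tending to one,

$$
C_{\rm opt}^{(\epsilon)}(\rho)=(1+o(1))\,\varphi(\epsilon)\frac{rd}{\log w},\qquad
\varphi(\epsilon):=\min_{1-\epsilon<f\le1}f\log\frac{f}{\epsilon(f-1+\epsilon)}.\tag{3.5}
$$

Let $\epsilon_c\approx0.285$ be the root in $(0,1)$ of $2\ln(1/\epsilon)=1/\epsilon-1$. Then $\varphi(\epsilon)=2\log(1/\epsilon)$ for $\epsilon\le\epsilon_c$, and $\varphi(\epsilon)$ is strictly smaller for $\epsilon>\epsilon_c$.

Below $\epsilon_c$ it is optimal to resolve all eigenvectors equally. Above it, one should omit a fraction $1-f$ and resolve the others more accurately. For these states, Eq. (1.1) gives at most $\log(d/r)/(2\log w)$.

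## 4. Exponential Certificates from Final-State Effects

Let $q={\rm Tr}(Q\sigma)$ and $p={\rm Tr}(Q\rho)-\epsilon$. The effect certificate of Ref. [1] has information input $\log(p/q)$. For a randomly drawn effect, we can replace this by $d\,D_{\rm b}(q\Vert p)$, where $D_{\rm b}$ is binary relative entropy. The proof combines a tail estimate with a union bound, as in the analysis of random states in Ref. [18].

**Theorem 4.1 (Random-effect certificate).** Let $\Lambda$ be a cost envelope and $Q$ a Haar-random projector of rank $m<d$, with $q=m/d>0$. With probability at least $1-2^{-s}$, every state $\rho$ and tolerance $\epsilon$ with $p={\rm Tr}(Q\rho)-\epsilon>q$ satisfy

$$
\Lambda\bigl(C_{\rm opt}^{(\epsilon)}(\rho)\bigr)\ge d\,D_{\rm b}(q\Vert p)-s.\tag{4.1}
$$

**Proof.** For pure $\omega$, the variable $B={\rm Tr}(Q\omega)$ is ${\rm Beta}(m,d-m)$. Hence $\mathbb E(1-xB)^{-d}=(1-x)^{-m}$ for $0\le x<1$. By convexity, the same expression is an upper bound for mixed $\omega$. Markov's inequality with $1-x=q(1-p)/[p(1-q)]$ gives

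$$
\Pr[{\rm Tr}(Q\omega)\ge p]\le2^{-dD_{\rm b}(q\Vert p)}\qquad(p>q).\tag{4.2}
$$

By Eq. (2.1), outside an event of probability $2^{-s}$, every output with $B>q$ obeys $dD_{\rm b}(q\Vert B)\le\Lambda(L(\omega))+s$. Any output within $\epsilon$ of $\rho$ has $B\ge p$. $\square$

The state may be chosen after $Q$. A one-sided confidence bound for its acceptance probability can be inserted into Eq. (4.1). At a fixed margin $p-q$, a constant number of measurements thus certifies cost $\Omega(2^n/\log w)$. We do not claim that $Q$ can be measured efficiently.

To obtain Eq. (2.3), apply Eq. (4.2) to the projector onto the eigenvalues of $\rho_U$ exceeding $1/d$, and use Pinsker's inequality.

## 5. Discussion and Outlook

Equation (1.1) holds for every eigenbasis, whereas Theorem 3.1 excludes a doubly exponentially small fraction. Some exception is unavoidable: by Lemma C.3, every orbit contains a state of cost ${\rm poly}(n)/\epsilon$. No function of the spectrum can give an exponential bound for all states at fixed tolerance. Our results also do not identify an explicit hard state.

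The upper bound proves that short circuits exist, but does not provide an efficient compiler. It remains open whether the same constant suffices for the worst eigenbasis. A closed expression for the leading constant of $G_\epsilon$ when $W_\epsilon$ is proportional to $d$ is also open, although Theorem 3.1 holds in that regime.

## 6. Conclusions

The spectrum of a state determines its typical generation cost at leading order. The relevant information is the orbit gap, and each addressed action supplies $\log w$ bits of it, half the nominal bandwidth $\log\Gamma$. This gives an exponential strengthening of the RCC bound for typical targets, which admissible circuits attain for every spectrum.

## Appendix A: Proof of the Spectral Formula

### A.1. Reduction to the Leading Eigenvectors

We use concentration on the unitary group [19, Corollary 17]. If $F$ is $L$-Lipschitz on $U(N)$ in Hilbert–Schmidt distance, then

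$$
\Pr[F\ge\mathbb EF+x]\le e^{-Nx^2/(12L^2)}.\tag{A.1}
$$

The same bound applies to $-F$.

Let $M_k$ consist of the first $k$ columns of matrices in $SU(d)$, and let $\nu$ be its invariant probability measure. For $X\in M_k$, let $\rho_X$ be the state with spectrum $\lambda$ whose eigenvectors $\psi_i$ form a uniformly random completion of $X$.

**Lemma A.1 (Tail reduction).** Let $G=G_\epsilon(\lambda)$, $\delta>0$, and $k_0=\lceil17(G+2)/(d\delta^2)\rceil$. Put $k=k_0$ if $k_0\le d/2$, and $k=d$ otherwise. There is a diagonal state $\omega$ with nonincreasing entries such that

$$
A:=\{X\in M_k:\mathbb E\,T(\rho_X,\omega)\le\epsilon+\delta\}
$$

has $\nu(A)\ge2^{-G-2}$.

**Proof.** Choose $\omega$ whose ball has probability at least $2^{-G-1}$. By invariance it can be taken diagonal and ordered. The case $k=d$ is immediate.

Otherwise, parametrize the completions by $U(d-k)$. Since $\sum_{i>k}\lambda_i^2\le1/k$, Hölder's inequality shows that $T(\rho_X,\omega)$ is $k^{-1/2}$-Lipschitz in the completion. For $X\notin A$, Eq. (A.1) gives

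$$
\Pr[T(\rho_X,\omega)\le\epsilon]\le e^{-dk\delta^2/24}\le2^{-G-2}.
$$

Thus $2^{-G-1}\le\nu(A)+2^{-G-2}$. $\square$

### A.2. Upper Bound in Theorem 3.2

Fix angles with $\tau_\lambda(\boldsymbol\theta)\le\epsilon$. For $t\le\cos^2\theta$,

$$
h_\theta(t)=t\cos^2\theta+(1-t)\sin^2\theta+\sin2\theta\sqrt{t(1-t)},
$$

and afterwards $h_\theta=1$. This function is nondecreasing and concave. Hence

$$
\mathcal K=\{(z_i,t_i)_{i\le d}:0\le t_i\le1,\ 0\le z_i\le h_{\theta_i}(t_i)\}
$$

is compact and convex. For a probability vector $(\mu_0,\dots,\mu_d)$, consider

$$
\sum_i\lambda_iz_i-\sum_{i\ge1}\mu_it_i-\frac{\mu_0}d\sum_iz_i.\tag{A.2}
$$

At any point of $\mathcal K$, its minimum over $\mu$ is at most $\epsilon$: take $t=\max\{t_1,\dots,t_d,\sum_iz_i/d\}$ in the definition of $\tau_\lambda$. By the minimax theorem, one fixed $\mu$ makes (A.2) at most $\epsilon$ throughout $\mathcal K$.

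Suppose unit vectors $\phi_i$ satisfy $|\langle\phi_i|\psi_i\rangle|\ge\cos\theta_i$, and set $\omega=\mu_0I/d+\sum_i\mu_i|\phi_i\rangle\langle\phi_i|$. For every effect $Q$, the quantity ${\rm Tr}\,Q(\rho_U-\omega)$ has the form (A.2). Therefore $T(\rho_U,\omega)\le\epsilon$.

Independent uniform vectors $\phi_i$ satisfy the overlap conditions with probability $\prod_i(\sin^2\theta_i)^{d-1}$. By Fubini's theorem, some fixed choice satisfies them with at least this probability over $U$. Optimizing the angles gives $G_\epsilon\le(d-1)W_\epsilon$. $\square$

### A.3. Lower Bound in Theorem 3.2

Write $G=G_\epsilon$. We may assume $G+2\le\delta^7d^2/2400$. Take $k,\omega,A$ from Lemma A.1 and put $m=\lceil k/\delta\rceil$. The assumptions give $k\le1+\delta^5d/140$ and $k\le m\le2k/\delta\le\delta d/6$.

Let $P$ project onto the $m$ leading eigenvectors of $\omega$. For almost every $X$, the principal-angle decomposition gives an orthonormal basis of its range,

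$$
v_i=\cos\theta_i\,p_i+\sin\theta_i\,r_i,\qquad0<\theta_1\le\dots\le\theta_k<\pi/2.
$$

The $p_i$ are orthonormal in ${\rm ran}\,P$, and the $r_i$ are orthonormal in $\ker P$. Set $\theta_i=\pi/2$ for $i>k$. We first show that

$$
\mathbb E\,T(\rho_X,\omega)\ge\tau_\lambda(\boldsymbol\theta)-2\delta.\tag{A.3}
$$

Fix feasible $(z,t)$. Put $\gamma_i=\max\{\theta_i,\arccos\sqrt t\}$, and let $Q_0$ project onto the vectors $\cos\gamma_i\,p_i+\sin\gamma_i\,r_i$ for $i\le k$. Its compression to ${\rm ran}\,X$ has the nondecreasing eigenvalues $h_{\theta_i}(t)$. The trace rearrangement inequality gives

$$
{\rm Tr}(Q_0\rho_X)\ge\sum_{i\le k}\lambda_ih_{\theta_i}(t)\ge\sum_{i\le k}\lambda_iz_i.
$$

Also $PQ_0P\preceq tP$, and $\omega$ has norm at most $1/m$ on $\ker P$. Hence ${\rm Tr}(Q_0\omega)\le t\,{\rm Tr}(P\omega)+k/m$.

Let $\Pi$ project onto $({\rm ran}\,X+{\rm ran}\,P)^\perp$, and set $Q_1=\sum_{i>k}z_i\Pi|\psi_i\rangle\langle\psi_i|\Pi$. Then $Q_0+Q_1$ is an effect. For $i>k$, we have $\mathbb E|\psi_i\rangle\langle\psi_i|=(I-XX^\dagger)/(d-k)$. Consequently,

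$$
\mathbb E\,{\rm Tr}(Q_1\rho_X)\ge\sum_{i>k}\lambda_iz_i\,\mathbb E\langle\psi_i|\Pi|\psi_i\rangle^2\ge\sum_{i>k}\lambda_iz_i-\frac{2m}{d-k},
$$

$$
\mathbb E\,{\rm Tr}(Q_1\omega)\le\frac{td}{d-k}{\rm Tr}(\Pi\omega)\le t\,{\rm Tr}[(I-P)\omega]+\frac k{d-k}.
$$

The total loss is $k/m+(2m+k)/(d-k)\le2\delta$, which proves Eq. (A.3).

It follows that almost every $X\in A$ satisfies

$$
\Xi:=\det[X^\dagger(I-P)X]=\prod_i\sin^2\theta_i\le2^{-W_{\epsilon+3\delta}}.
$$

Gram–Schmidt expresses $\Xi$ as the product of the squared distances of each column from ${\rm ran}\,P$ plus the span of the earlier columns. Under $\nu$, these are independent ${\rm Beta}(d-m-j,m)$ variables, $0\le j<k$. For $s=(1-\delta)d$,

$$
\mathbb E\,\Xi^{-s}=\prod_{j=0}^{k-1}\prod_{l=0}^{m-1}\frac{d-m-j+l}{d-m-j+l-s}\le(2/\delta)^{km}.
$$

Markov's inequality and Lemma A.1 now give

$$
G+2\ge(1-\delta)dW_{\epsilon+3\delta}-km\log(2/\delta).
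$$

Finally,

$$
km\log\frac2\delta\le\frac{4k^2}{\delta^2}\le\frac8{\delta^2}+\frac{2312(G+2)^2}{d^2\delta^6}\le\frac8{\delta^2}+\delta(G+2).
$$

Rearranging proves Eq. (3.4). $\square$

### A.4. Proof of Corollary 3.1

Define $\theta(f)$ by $\sin^2\theta(f)=\epsilon(f-1+\epsilon)/f$. For unit vectors at this angle, $f|\psi\rangle\langle\psi|-|\phi\rangle\langle\phi|$ has eigenvalues $f-1+\epsilon$ and $-\epsilon$. Therefore

$$
\max_{0\le\beta\le\pi/2}\bigl[\sin^2\beta-f\sin^2(\beta-\theta(f))_+\bigr]=\epsilon.\tag{A.4}
$$

The maximizer is unique and lies in $(\theta(f),\pi/2)$, as the derivatives at these endpoints show. Assign $\theta(f)$ to $\lceil fr\rceil$ leading eigenvectors and $\pi/2$ to the rest. With $t=\cos^2\beta$, Eq. (A.4) gives $\tau_\lambda\le\epsilon$. Thus $W_\epsilon\le r\varphi(\epsilon)+O(1)$.

For the converse, let $f_*$ minimize Eq. (3.5), let $\theta_*=\theta(f_*)$, and let $\beta$ be the corresponding maximizer. Put

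$$
c(\theta)=\log\sin^{-2}\theta,\quad u(\theta)=\sin^2(\beta-\theta)_+,\quad\alpha=\frac{c'(\theta_*)}{u'(\theta_*)}>0,\quad F=c-\alpha u.
$$

Differentiating Eq. (A.4) at $f_*$ gives $u+fu'\theta'=0$. Hence $F(\theta_*)$ is the derivative of $fc(\theta(f))$ at $f_*$. By minimality, $F(\theta_*)\le0$ and $(1-f_*)F(\theta_*)=0$.

On $(0,\beta)$, the equation $F'=0$ reads $\tan\theta\sin2(\beta-\theta)=2/(\alpha\ln2)$. This is a cubic in $\tan\theta$ with a negative root, so there are at most two critical points. One is $\theta_*$. Since $F(\beta)>0>F'(\beta)$, the other is a positive maximum. Moreover, $F\to\infty$ at zero and $F\ge0$ on $[\beta,\pi/2]$. Thus $\theta_*$ minimizes $F$ globally.

For large $n$ we have $r\le d\cos^2\beta$. Testing any feasible angles at $t=\cos^2\beta$ gives $r^{-1}\sum_{i\le r}u(\theta_i)\ge f_*u(\theta_*)$. Consequently,

$$
\frac1r\sum_{i\le r}c(\theta_i)\ge F(\theta_*)+\alpha f_*u(\theta_*)=f_*c(\theta_*)=\varphi(\epsilon).
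$$

Theorems 3.1 and 3.2 and the continuity of $\varphi$ yield Eq. (3.5).

At $f=1$, the derivative of the objective has the sign of $2\ln(1/\epsilon)+1-1/\epsilon$. If it is positive, $f=1$ is not optimal. If it is nonpositive, the preceding argument applies with $f_*=1$ and proves optimality. This gives the threshold $\epsilon_c$. $\square$

## Appendix B: Entropy Reduction by Coded Rotations

Throughout this appendix, $k\le d/2$ or $k=d$. For a random frame $X$ with density $f$ relative to $\nu$, write $D(X)=D(f)=\int f\log f\,d\nu$.

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and define

$$
R(c)=\sum_{x\in\{0,1\}^{n-1}}|x\rangle\langle x|\otimes e^{ic_xZ},\qquad c\in\mathbb T^{d/2}.
$$

For a Clifford unitary $\mathsf C$, the matrices $\mathsf CR(c)\mathsf C^\dagger$ form a torus in $SU(d)$. Let $f_{\mathsf C}$ be the average of $f$ under its left action.

### B.1. Entropy Contraction

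**Lemma B.1 (Contraction on frames).** If $D(f)<\infty$ and $\mathsf C$ is a uniform Clifford unitary, then

$$
\mathbb E_{\mathsf C}D(f_{\mathsf C})\le\Bigl(1-\frac1{16k}\Bigr)D(f).\tag{B.1}
$$

**Proof.** Give $M_k$ the metric ${\rm Re\,Tr}(A^\dagger B)$. Let $\Pi_{\mathsf C}$ be the orthogonal projection onto the tangent space of the torus orbit at $X$. We first prove that every tangent vector $\dot X$ satisfies

$$
\mathbb E_{\mathsf C}\Vert\Pi_{\mathsf C}\dot X\Vert_2^2\ge\frac{\Vert\dot X\Vert_2^2}{16k}.\tag{B.2}
$$

Write $\dot X=iXS+X_\perp$, with $S$ Hermitian and $X^\dagger X_\perp=0$. Let $B$ be the traceless part of $(\dot XX^\dagger-X\dot X^\dagger)/(2i)$. Then

$$
\Vert B\Vert_2^2=\Vert S\Vert_2^2+\tfrac12\Vert X_\perp\Vert_2^2-({\rm Tr}S)^2/d\ge\tfrac12\Vert\dot X\Vert_2^2.
$$

Here we use $({\rm Tr}S)^2\le k\Vert S\Vert_2^2$ when $k\le d/2$, and ${\rm Tr}S=0$ when $k=d$.

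Put $E_x=\mathsf C(|x\rangle\langle x|\otimes Z)\mathsf C^\dagger$ and $P=XX^\dagger$. The vectors $iE_xX$ are orthogonal and span the tangent space of the orbit. With $0/0=0$,

$$
\Vert\Pi_{\mathsf C}\dot X\Vert_2^2=\sum_x\frac{\zeta_x^2}{p_x},\qquad\zeta_x={\rm Tr}(E_xB),\quad p_x={\rm Tr}(E_x^2P).
$$

The qubit Clifford group is a unitary 3-design [20], so moments up to third order equal their Haar values. In particular, $\mathbb E\zeta_x^2=2\Vert B\Vert_2^2/(d^2-1)$.

For a Haar orthonormal pair $e_0,e_1$, put $B_j=\langle e_j|B|e_j\rangle$ and $P_j=\langle e_j|P|e_j\rangle$. Then

$$
\mathbb EB_0^2P_0=\frac{k\Vert B\Vert_2^2+2{\rm Tr}(B^2P)}{d(d+1)(d+2)},\qquad\mathbb EB_0^2P_1\le\frac{\Vert B\Vert_2^2}{d(d+1)}\frac k{d-1}.
$$

Hence

$$
\mathbb E\zeta_x^2p_x\le4\,\mathbb EB_0^2(P_0+P_1)\le\frac{16k\Vert B\Vert_2^2}{d(d^2-1)}.
$$

Cauchy–Schwarz gives $\mathbb E(\zeta_x^2/p_x)\ge(\mathbb E\zeta_x^2)^2/\mathbb E(\zeta_x^2p_x)\ge\Vert B\Vert_2^2/(4kd)$. Summing over the $d/2$ values of $x$ proves Eq. (B.2).

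Now suppose $f$ is smooth and positive, and let $\mathcal I(f)=\int f|\nabla\ln f|^2d\nu$. Both $|\nabla\ln f_{\mathsf C}|^2$ and the Laplacian of $\ln f_{\mathsf C}$ are torus invariant. Integration by parts therefore gives

$$
\mathcal I(f)-\mathcal I(f_{\mathsf C})=\int f|\nabla\ln f-\nabla\ln f_{\mathsf C}|^2d\nu\ge\int f|\Pi_{\mathsf C}\nabla\ln f|^2d\nu.
$$

The inequality holds because $\nabla f_{\mathsf C}$ is orthogonal to the orbit. By Eq. (B.2),

$$
\mathbb E_{\mathsf C}\mathcal I(f_{\mathsf C})\le\Bigl(1-\frac1{16k}\Bigr)\mathcal I(f).
$$

The heat semigroup $\mathcal P_u$ commutes with each torus average. Since $M_k$ is compact and connected, $(\ln2)D(f)=\int_0^\infty\mathcal I(\mathcal P_uf)\,du$. Integrating the last inequality along the flow proves Eq. (B.1).

For general $f$, apply the result to $\mathcal P_uf$ and let $u\downarrow0$, using $D(\mathcal P_uf)\le D(f)$ and lower semicontinuity. $\square$

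### B.2. One Sign per Bit

Divide the $d/2$ angles into $N=d/(2b)$ blocks of size $b=2^{\lfloor n/3\rfloor}$. A *coded layer* is a unitary $\mathsf CR(c)\mathsf C^\dagger$ whose blocks have the form

$$
c_i=\sum_{t=1}^{\ell_i}(-1)^{m_t(i)}g_t,\qquad m_t(i)\in\{0,1\}.\tag{B.3}
$$

The generators $g_t\in\mathbb T^b$ are shared by all blocks. The *length* of the layer is $\ell=\sum_i\ell_i$.

**Lemma B.2 (Coded entropy reduction).** Let $n\ge3$ and $D(X)\le d^3$. There are a number $\Delta\ge D(X)/(16k)$ and a random coded layer $V$, correlated with $X$, such that

$$
\mathbb E\ell\le\Delta+2N,\qquad D(VX)\le D(X)-\Delta+4nN.\tag{B.4}
$$

**Proof.** Use Lemma B.1 to choose $\mathsf C$, and put $\Delta=D(f)-D(f_{\mathsf C})$.

Let $\vartheta_x$ be the phase of the entry in row $x0$ and column 1 of $\mathsf C^\dagger X$. It is defined almost everywhere. Set $Y=\mathsf CR(-\vartheta)\mathsf C^\dagger X$. In the coordinates $(\vartheta,Y)$, the torus translates $\vartheta$ and fixes $Y$. Under $\nu$, the vector $\vartheta$ is uniform and independent of $Y$.

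Let $f_i$ be the conditional density of block $\vartheta_i$ given $(Y,\vartheta_{<i})$, relative to the uniform measure. The chain rule gives

$$
\Delta=\sum_i\Delta_i,\qquad\Delta_i=\mathbb E\log f_i(\vartheta_i)\ge0.
$$

Choose $\ell_i=\lceil[\log f_i(\vartheta_i)]_+\rceil$. Since $-x\log x\le1$, we have $\mathbb E\ell_i\le\Delta_i+2$. Draw all generators and signs uniformly and independently, and independently of $X$. The new blocks are $\vartheta_i'=\vartheta_i+c_i$.

Condition on $Y$, on $\vartheta_{<i}$, and on the signs of earlier blocks. Let $p_l$ be the conditional probability that $\ell_i=l$. Given this event too, $\vartheta_i$ has a density $a\le2^l/p_l$. For fixed generators, $\vartheta_i'$ has density

$$
q_g(\cdot)=2^{-l}\sum_{m\in\{0,1\}^l}a\Bigl(\cdot-\sum_{t\le l}(-1)^{m_t}g_t\Bigr).
$$

For distinct sign strings, the difference of the two shifts is uniform over the choice of $g$. Hence

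$$
\mathbb E_g\int q_g^2\le2^{-l}\int a^2+1\le2/p_l.
$$

Jensen's inequality gives $\mathbb E_g\int q_g\log q_g\le\log(2/p_l)$. Averaging over $l$ and the conditioning bounds this by $1+H(\ell_i)$. A nonnegative integer variable of mean $\mu$ has entropy at most $\log[e(1+\mu)]$, so $1+H(\ell_i)\le4n$.

The conditioning variables and generators determine $(Y,\vartheta'_{<i})$. By convexity, the expected relative entropy of $\vartheta'_i$ given only $(Y,\vartheta'_{<i})$ is also at most $4n$. Since $Y$ is unchanged, the chain rule yields $D(VX)\le D(f_{\mathsf C})+4nN$. $\square$

## Appendix C: Circuit Constructions

Let $n$ be large and $n\le w\le2^{n/\log n}$. The notation $\widetilde O$ hides factors $2^{O(n/\log n)}$, and $\eta$ denotes a quantity $O(\log\log w/\log w)$.

NOT and Toffoli gates have exact implementations of constant cost, and a Clifford unitary costs $O(n^2)$. An *auxiliary step* is a one-qubit unitary controlled on prescribed values of at most $n$ qubits. It decomposes without ancillas into $O(n^2)$ CNOT and one-qubit gates [21]. By the Solovay–Kitaev theorem [22], it costs ${\rm poly}(n)$ at operator-norm error $d^{-5}$, up to a global phase. We describe ideal circuits and then add these errors.

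Two elementary constructions will be useful.

- A permutation of the basis states of $j\le n$ qubits takes $O(j2^j)$ auxiliary steps, by decomposition into transpositions.
- Any vector $\phi$ can be prepared bit by bit in $O(d)$ auxiliary steps. Conjugating a phase on $|0^n\rangle$ thus implements a rank-one phase $I+(z-1)|\phi\rangle\langle\phi|$ at cost $\widetilde O(d)$.

### C.1. Table Lookup

The next construction combines Lupanov's strips [17] with unary iteration [23].

**Lemma C.1 (Lookup at full bandwidth).** Let an address register have between $n/2$ and $n$ qubits. Let a bank of $v$ qubits start at zero, where $n/(2\log n)\le v\le2^{n/\log n}$. Put $s=\lfloor\log v-2\log\log v\rfloor$. If a Boolean function $m$ vanishes outside $[0,Y)$, a circuit that permutes basis states implements

$$
|y,0^v,a\rangle\longmapsto|y,0^v,a\oplus m(y)\rangle
$$

at cost $(1+O(1/s))Y/s+\widetilde O(1)$.

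**Proof.** Arrange the table in rows of length $q$, a power of two in $[s^2,2s^2)$. Divide the columns into $\lceil q/s\rceil$ strips of size at most $s$. Store in the bank every Boolean function of the column index that is supported on a single strip. This uses at most $\lceil q/s\rceil2^s=o(v)$ qubits and costs $\widetilde O(1)$.

Visit the rows in order while maintaining a flag for the current row. To do so, let $h=\lfloor\sqrt n\rfloor$ and group the rows in batches of $2^h$. One auxiliary step computes or erases the flag for a batch. A depth-first traversal of the remaining $h$ address bits uses $h$ further flags and $O(1)$ NOT and Toffoli gates per row. Since $2^h$ exceeds every polynomial in $n$, the amortized flag cost is $O(1)$ per row.

One more bank qubit holds the current row as a function of the column index. Updating it takes at most one CNOT per strip. A Toffoli gate controlled by this qubit and the row flag then updates $a$.

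There are at most $Y/q+2^h$ rows, each costing $q/s+O(1)$. Clearing the bank costs $\widetilde O(1)$. $\square$

### C.2. Coded Layers

**Lemma C.2 (Layer cost).** A coded layer of length $\ell$ can be implemented within error $d^{-2}$ at cost

$$
(1+\eta)\frac{\ell}{\log w}+\widetilde O(d^{2/3}).
$$

**Proof.** Put $\ell_*=3nb$. Every angle is within $\pi d^{-3}$ of a sum $\sum_{j=1}^{3n}\pm\pi2^{-j}$. Blocks with $\ell_i>\ell_*$ can therefore be moved to a second layer, where each uses $\ell_*$ signs with generators $\pi2^{-j}e_u$. Here $e_u$ is the $u$th coordinate vector. This does not increase the total length, so we may assume all $\ell_i\le\ell_*$.

Write a basis state as $|i,u,a\rangle$, where $i$ is the block, $u$ the position within it, and $a$ the last qubit.

First suppose $w\ge2n$, and reset the $w-n$ workspace qubits to form the bank. Permute the blocks so that their lengths are nonincreasing. Those with $\ell_i\ge t$ now form a segment $[0,Y_t)$, with $\sum_tY_t=\ell$. Set $m_t=0$ outside this segment and $m_0=0$.

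For $t=1,\dots,\ell_*$, perform two operations:

1. Look up $m_t\oplus m_{t-1}$ into the last qubit.
2. Apply $e^{ig_t(u)Z}$ to that qubit, controlled on $u$ and on $i<Y_t$.

During the rotation the last qubit holds $a\oplus m_t(i)$, which gives the sign in Eq. (B.3). Finally, look up $m_{\ell_*}$ and undo the permutation.

The table lengths sum to at most $\ell+N$. A segment is a union of at most $n$ dyadic intervals, so each rotation takes at most $nb$ auxiliary steps. Lemma C.1 gives the stated leading term, and all other costs sum to $\widetilde O(b^2+N)=\widetilde O(d^{2/3})$.

For $w<2n$, we use conditionally clean qubits [24]. Take $v=\lfloor n/\log n\rfloor$ qubits of the block index as the bank. Treat each of its $2^v$ values separately, conjugating by NOT gates so that the value is zero. Run the preceding procedure on the corresponding blocks, with every rotation also controlled on the bank being zero.

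The lookups permute basis states and preserve the zero-bank sector, so they preserve its complement. No rotation acts on that complement. Their net effect there is a permutation of the values of $(i,a)$, which we undo at cost $\widetilde O(N)$. The lengths add over bank values, and the overhead grows by $2^v=\widetilde O(1)$.

In both cases $s=\log w-O(\log\log w)$. There are $\widetilde O(d)$ auxiliary steps, so compilation and rounding contribute error at most $d^{-2}$. $\square$

### C.3. Preparation of the Spectrum

**Lemma C.3 (Ordered diagonal states).** For $1/d\le\delta\le1$, any diagonal state with nonincreasing entries can be generated within $2\delta$ at cost ${\rm poly}(n)/\delta$.

**Proof.** We use a histogram approximation, as in Ref. [25]. Group entries of size at least $\delta/d$ into geometric classes of ratio $1+\delta$, and put the rest in one class. There are $O(n/\delta)$ classes, each an interval. Averaging within classes changes the state by at most $3\delta/2$.

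Reset the qubits and prepare the square-root amplitudes bit by bit [26]. After a Hadamard on the next qubit, a controlled correction is needed only for prefixes whose interval contains a class boundary. This takes $O(n^2/\delta)$ auxiliary steps. Dephasing completes the construction. $\square$

## Appendix D: Proof of Asymptotic Saturation

Put $\delta=d^{-1/20}/7$ and $G=G_{\epsilon'}(\lambda)$, so that $\epsilon=\epsilon'+7\delta$. Every unitary is a product of $d$ rank-one phases. By Lemma C.3, every target therefore costs $\widetilde O(d^2)$, and we may assume $G+2\le d^3$.

### D.1. Spreading a Ball

Apply Lemma A.1 at tolerance $\epsilon'$. It gives $\omega$, $A$, and

$$
k=O\bigl(1+G/(d\delta^2)\bigr).\tag{D.1}
$$

Let $X_0$ be uniform on $A$, so $D(X_0)\le G+2$. Apply Lemma B.2 repeatedly to obtain $X_j=V_jX_{j-1}$ for $j\le J=48nk$. With $\xi=4nN$,

$$
D(X_j)\le\Bigl(1-\frac1{16k}\Bigr)D(X_{j-1})+\xi.
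$$

Since $16k\xi\le d^3$, the hypothesis of that lemma is preserved. At the final step,

$$
D(X_J)\le1+16k\xi=\widetilde O(kd^{2/3}).\tag{D.2}
$$

Summing Eq. (B.4) over the steps shows that the expected total length is at most

$$
G':=G+2+J(\xi+2N)=G+\widetilde O(kd^{2/3}).
$$

By Markov's inequality, the total length is at most $(1+1/n)G'$ with probability at least $1/(n+1)$.

Let $V=V_J\cdots V_1$. Complete $X_0$ using fresh randomness, and set $\rho_*=V\rho_{X_0}V^\dagger$. Given $X_0$ and the layers, a second use of Markov's inequality gives $T(\rho_{X_0},\omega)\le\epsilon'+2\delta$ with probability at least $\delta$.

When both events occur, prepare $\omega$ by Lemma C.3 and apply the layers by Lemma C.2. The added error is at most $2\delta+Jd^{-2}\le3\delta$, and the cost is at most

$$
L_0=(1+\eta)\frac G{\log w}+\widetilde O(kd^{2/3}).
$$

Thus $\rho_*$ belongs to

$$
\mathcal E=\{\rho:C_{\rm opt}^{(\epsilon'+5\delta)}(\rho)\le L_0\}
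$$

with probability at least $\delta/(n+1)$.

Given $X_0$ and $V$, the state $\rho_*$ is distributed as $\rho_{X_J}$. By data processing, its law has relative entropy at most $D(X_J)$ to the orbit measure. Let $p=\Pr_U[\rho_U\in\mathcal E]$. Applying data processing again, to the indicator of $\mathcal E$, gives

$$
\log\frac1p\le\frac{n+1}\delta\bigl(D(X_J)+1\bigr)=\widetilde O(kd^{2/3}/\delta).\tag{D.3}
$$

### D.2. Extension to Almost Every Eigenbasis

Let $F(U)$ be the Hilbert–Schmidt distance from $U$ to the closed set $\{U':\rho_{U'}\in\mathcal E\}$. It is 1-Lipschitz and vanishes with probability $p$. The lower tail in Eq. (A.1) gives $\mathbb EF\le\sqrt{12\ln(1/p)/d}$. The upper tail then shows that, with probability at least $1-e^{-d^{2/3}/12}$,

$$
F(U)^2\le(\mathbb EF+d^{-1/6})^2=\widetilde O(kd^{-1/3}/\delta).
$$

For such $U$, write $U=SU'$, with $\rho_{U'}\in\mathcal E$ and $\Vert S-I\Vert_2=F(U)$. At most $F(U)^2/\delta^2$ eigenvalues of $S$ differ from 1 by more than $\delta$. Implement these by rank-one phases, at total cost $\widetilde O(kd^{2/3}\delta^{-3})$. The remaining factor of $S$ is within $\delta$ of the identity in operator norm, and the compilation error is also at most $\delta$.

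Appending these phases to the circuit for $\rho_{U'}$ generates $\rho_U$ within $\epsilon'+7\delta=\epsilon$. By Eq. (D.1), its cost is at most

$$
(1+\eta)\frac G{\log w}+\widetilde O\bigl(d^{49/60}+Gd^{-1/12}\bigr).
$$

For large $n$, the first remainder is below $d^{5/6}$ and the second is absorbed into $\eta$. The failure probabilities of the two halves of Eq. (3.2) sum to at most $2^{-2\sqrt d}+e^{-d^{2/3}/12}\le2^{-\sqrt d}$. This completes the proof of Theorem 3.1. $\square$
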